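\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Linear volume growth of self-shrinkers]{Linear volume growth of self-shrinkers\\ from the volume of a tube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Wei proved that every complete noncompact properly immersed self-shrinker has at least linear volume growth. We give an elementary proof of about one page, valid in every dimension and codimension. We show that the volume of a self-shrinker controls the Lebesgue measure of its unit neighbourhood. The theorem follows because the unit neighbourhood of any unbounded connected set grows at least linearly.
\end{abstract}
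\maketitle

\section{Introduction}

Let $M^n$ be a connected manifold without boundary, and put $N=n+m$ with $n,m\ge1$. A smooth immersion $X:M\to\R^N$ is a \emph{self-shrinker} if its mean curvature vector $H=\Delta X$ satisfies
\[
H=-\tfrac12X^\perp .
\]
Fix $x_0\in M$ and write
\[
p=X(x_0),\qquad B_{x_0}(r)=\{x\in M:|X(x)-p|<r\}.
\]
We denote open balls of $\R^N$ by $D(y,r)$, Lebesgue measure on $\R^N$ by $|\cdot|$, and the volume of the unit ball of $\R^k$ by $\omega_k$. Our aim is a simple proof of the main theorem of \cite{LW}, which we state with an explicit constant.

\begin{thm}[Li--Wei]\label{main}
Let $X:M^n\to\R^N$ be a complete noncompact properly immersed self-shrinker, and let $x_0\in M$. Then
\begin{equation}\label{linear}
\Vol(B_{x_0}(r))\ge \frac{\omega_N}{4\omega_m}\,e^{-N/4}\,r\qquad\text{for all }r\ge|p|+2 .
\end{equation}
Moreover, there is $C>0$ such that
\begin{equation}\label{allr}
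\Vol(B_{x_0}(r))\ge C\min\{r,r^n\}\qquad\text{for all }r>0 .
\end{equation}
In particular, $\Vol(B_{x_0}(r))\ge Cr$ for all $r\ge1$.
\end{thm}

The preprint of \cite{LW} states the bound $Cr$ ``for all $r>0$''. For $n=1$ this is \eqref{allr}. For $n\ge2$ the radius must be kept away from $0$, since $\Vol(B_{x_0}(r))=O(r^n)$ as $r\to0$. Inequality \eqref{allr} gives a linear bound on $[r_0,\infty)$ for every $r_0>0$. The cylinder $\mathbb S^{n-1}(\sqrt{2(n-1)})\times\R$ shows that the linear rate is optimal.

\subsection*{Previous work}
Theorem \ref{main} is the analogue of the Calabi--Yau theorem for nonnegative Ricci curvature, and of the theorem of Munteanu and Wang \cite{MW} for shrinking Ricci solitons. It complements the Euclidean upper bound of Ding and Xin \cite{DX} and Cheng and Zhou \cite{CZ}. The proof in \cite{LW} has five ingredients:
\begin{enumerate}
\item Ecker's logarithmic Sobolev inequality for submanifolds \cite{E};
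\item an upper bound for the volume of annuli;
\item a lower bound for the volume of small balls;
\item a proof by contradiction that the volume is infinite, adapted from an argument of Cao and Zhu \cite{C};
\item a second proof by contradiction, with an induction over annuli, adapted from \cite{MW}.
\end{enumerate}
Lower volume bounds were later obtained for $\lambda$-hypersurfaces by Q.-M.~Cheng and G.~Wei \cite{CW}. In ambient shrinking solitons of bounded geometry, they were obtained for $f$-minimal submanifolds by Y.~Wei \cite{W}, and for bounded weighted mean curvature by X.~Cheng, Vieira and Zhou \cite{CVZ}. See the introduction of \cite{TZ} for a recent account. I know of no proof of Theorem \ref{main} in the literature that is substantially simpler than the original.

\subsection*{What is new}
We replace all five ingredients by one inequality, which appears to be new. Let $d(y)=\dist(y,X(M))$ for $y\in\R^N$.

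\begin{thm}[Tube inequality]\label{tube}
Let $X:M^n\to\R^N$ be a properly immersed self-shrinker, let $r>|p|$, and put $T=\{y\in D(p,r):d(y)<1\}$. Then
\[
|T|\le e^{N/4}\,\omega_m\Vol(B_{x_0}(r+1)).
\]
\end{thm}

Estimating a tube through the Jacobian of the normal exponential map goes back to Weyl \cite{Wy} and to Heintze and Karcher \cite{HK}. Bounding such a Jacobian at a minimum point by the exponential of a trace is also a step in Brendle's work \cite{B}. The obstacle here is that $H$ may be unbounded. The new observation is that, on a self-shrinker, the logarithm of the Jacobian is at most a \emph{radial derivative} of $d^2$, and this derivative has bounded average over the tube.

The proof uses no Sobolev inequality, monotonicity formula, mean curvature flow or upper volume bound. Besides Jensen's inequality, it needs three textbook facts \cite{EG}:
\begin{itemize}
\item Locally Lipschitz functions are differentiable almost everywhere.
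\item The divergence theorem holds for Lipschitz vector fields on a Euclidean ball.
\item If $E$ is a smooth map from an $N$-manifold to $\R^N$, with absolute Jacobian $J$, then $\int_{E(S)}f\le\int_S(f\circ E)\,J$ for Borel sets $S$ and Borel functions $f\ge0$. This follows from the area formula.
\end{itemize}
Section \ref{proof} contains the whole proof. Section \ref{comp} contains complements that the proof does not need.

\section{The proof}\label{proof}

\begin{proof}[Proof of Theorem \ref{tube}]
Since $d$ is Lipschitz, the function
\[
q(y)=\tfrac14\langle y,\nabla (d^2)(y)\rangle
\]
is defined almost everywhere on $\R^N$ and is bounded on $T$.

\smallskip
\emph{Step 1: the average of $q$ over $T$ is at most $N/4$.}
Let $D=D(p,r)$ and $u=\max\{1-d^2,0\}$. On $D\setminus T$ the function $u$ takes its minimum value $0$, so $\nabla u=0$ almost everywhere there. Since $0\in D$, the outer unit normal $\nu$ satisfies $\langle y,\nu\rangle\ge0$ on $\partial D$. Hence
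\begin{equation}\label{mean}
0\le\int_{\partial D}u\,\langle y,\nu\rangle=\int_D\dv(u\,y)=\int_T(Nu-4q)\le N|T|-4\int_Tq .
\end{equation}

\emph{Step 2: the Jacobian is at most $e^q$.}
On the normal bundle of $M$ define $E(x,v)=X(x)+v$. Let $A_v$ be the shape operator, so that $\tr A_v=\langle H,v\rangle$. In orthonormal tangent and normal frames, $dE$ is block triangular with diagonal blocks $I_n-A_v$ and $I_m$. Thus $E$ has absolute Jacobian $J=|\det(I_n-A_v)|$.

Let $S$ be the Borel set of those $(x,v)$ for which $y=E(x,v)$ lies in $T$, $d^2$ is differentiable at $y$, and $|v|=d(y)$. By properness, every $y$ has a nearest point $X(x)$ on $X(M)$, and then $y-X(x)$ is normal at $x$. So $E(S)$ is almost all of $T$.

Let $(x,v)\in S$ and $y=E(x,v)$. We use two minimum conditions.
\begin{itemize}
\item The function $z\mapsto|z-X(x)|^2-d(z)^2$ on $\R^N$ is nonnegative and vanishes at $y$. So $\nabla(d^2)(y)=2v$, and
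\begin{equation}\label{q}
q(y)=\tfrac12\langle y,v\rangle=\tfrac12\langle X(x),v\rangle+\tfrac12|v|^2 .
\end{equation}
\item The function $\frac12|X-y|^2$ on $M$ has a minimum at $x$, so its Hessian $I_n-A_v$ is nonnegative. The eigenvalues $\kappa_i$ of $A_v$ therefore satisfy $0\le1-\kappa_i\le e^{-\kappa_i}$.
\end{itemize}
Multiplying these $n$ inequalities and using the self-shrinker equation, we get
\begin{equation}\label{jac}
J(x,v)\le e^{-\langle H,v\rangle}=e^{\langle X(x),v\rangle/2}\le e^{q(y)} .
\end{equation}

\emph{Step 3: conclusion.}
Every $(x,v)\in S$ has $|v|<1$ and $x\in B_{x_0}(r+1)$. Jensen's inequality with \eqref{mean}, then the area formula, and then \eqref{jac} give
\[
e^{-N/4}|T|\le\int_Te^{-q}\le\int_Se^{-q\circ E}J\le\int_S1\le\omega_m\Vol(B_{x_0}(r+1)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $X(M)$ is connected. It is unbounded because $X$ is proper and $M$ is noncompact. So for each integer $j\ge0$ it contains a point $p_j$ with $|p_j-p|=2j$.

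Let $r\ge|p|+2$ and $k=\lfloor r/2\rfloor\ge r/4$. The unit balls centred at $p_0,\dots,p_{k-1}$ are disjoint and lie in $\{y\in D(p,r-1):d(y)<1\}$. Theorem \ref{tube}, with radius $r-1$, gives
\[
k\,\omega_N\le e^{N/4}\omega_m\Vol(B_{x_0}(r)),
\]
which proves \eqref{linear}.

Finally, $B_{x_0}(r)$ contains the geodesic ball of radius $r$ about $x_0$. The volume of that ball is positive, nondecreasing in $r$, and asymptotic to $\omega_nr^n$ as $r\to0$. So $r^{-n}\Vol(B_{x_0}(r))$ has a positive lower bound on $(0,|p|+2]$. Together with \eqref{linear}, this proves \eqref{allr}.
\end{proof}

\section{Complements}\label{comp}

\subsection*{A constant depending only on $n$}
The statement of the theorem in \cite{LW} places no condition on how $C$ depends on the data. For large $r$, however, the proof there gives a constant depending only on $n$. Our argument does too, if we replace the tube by a weight.

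\begin{prop}
There is $R_N>0$, depending only on $N$, such that under the hypotheses of Theorem \ref{main},
\[
\Vol(B_{x_0}(r))\ge\frac{\omega_n}{16\sqrt e}\,r\qquad\text{for all }r\ge2|p|+R_N .
\]
\end{prop}

\begin{proof}
Let $D=D(p,r)$ with $r>|p|$. Put $a=2q-d^2$ and $w=(1+d^2)^{-(N+2)/2}$. For $1\le k<N$ put
\[
c_k=\int_{\R^k}(1+|z|^2)^{-(N+2)/2}\,dz=\pi^{k/2}\,\frac{\Gamma(\frac{N+2-k}2)}{\Gamma(\frac{N+2}2)} .
\]
Then $c_{N-1}/c_m=\omega_n/2$. Almost everywhere,
\[
\dv\big((1+d^2)^{-N/2}\,y\big)=Nw\,(1-a),
\]
so $\int_Dwa\le\int_Dw$ as in Step 1.

Now repeat Step 2 with $D$ in place of $T$. For $(x,v)\in S$ and $y=E(x,v)$, equation \eqref{q} says that $a(y)=\langle X(x),v\rangle$, so $J\le e^{a(y)/2}$ by \eqref{jac}. Also $|v|=d(y)\le|y-p|<r$, so $x\in B_{x_0}(2r)$. Jensen's inequality for the measure $w\,dy$ and the area formula give
\begin{equation}\label{weighted}
e^{-1/2}\int_Dw\le\int_Dw\,e^{-a/2}\le c_m\Vol(B_{x_0}(2r)).
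\end{equation}

Follow a path in $X(M)$ from $p$ until it first meets $\partial D(p,r/2)$, at the point $p+\frac r2\theta$ say. For $0<t<r/2$, the hyperplane $\{y:\langle y-p,\theta\rangle=t\}$ contains a point $z_t$ of this path. The open disc of radius $r/2$ about $z_t$ in that hyperplane lies in $D$, and $d(y)\le|y-z_t|$. By Fubini's theorem,
\[
\int_Dw\ge\frac r2\int_{\{z\in\R^{N-1}:\,|z|<r/2\}}(1+|z|^2)^{-(N+2)/2}\,dz\ge\frac r4\,c_{N-1}
\]
once $r$ exceeds a constant depending only on $N$. Then \eqref{weighted} gives $\Vol(B_{x_0}(2r))\ge\omega_nr/(8\sqrt e)$. Replacing $r$ by $r/2$ finishes the proof.
\end{proof}

\subsection*{Bounded weighted mean curvature}
Section \ref{proof} uses the self-shrinker equation only in \eqref{jac}. Suppose instead that $|H+\frac12X^\perp|\le\Lambda$. Since $|v|<1$, we get $J\le e^{q+\Lambda}$. So Theorems \ref{main} and \ref{tube} hold with $N/4+\Lambda$ in place of $N/4$. This recovers linear volume growth for $\lambda$-hypersurfaces, and the Euclidean case of the lower bound in \cite{CVZ}.

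\subsection*{Disconnected self-shrinkers}
Connectedness is not needed for \eqref{allr}. On each component of a properly immersed self-shrinker, $|X|^2$ attains a minimum. At that point $X=X^\perp$, so $0\le\Delta|X|^2=2n-|X|^2$. Thus every component meets the compact set $\{|X|^2\le2n\}$, and there are only finitely many components. If $M$ is noncompact, so is one of them. Apply Theorem \ref{main} to that component at a point $x_1$. For large $r$, use $B_{x_0}(r)\supset B_{x_1}(r-|X(x_1)-p|)$. For bounded $r$, argue with geodesic balls as before.

\end{document}
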